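\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal estimates for parameters and characteristics of the confining SU(3)-gluonic field in pions and kaons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Within Goncharov's model of mesons, all ground-state parameter sets of the confining SU(3)-gluonic field that reproduce the mass and radius of a pion or kaon are found in closed form. The corresponding magnetic colour field strengths fill an open half-line whose end point is given explicitly, so estimates drawn from single fits are replaced by a best possible bound. The electric colour field can be arbitrarily weak or strong. The sets published in 2006 and 2008 are shown to violate the radial equations of the model, and correct sets are supplied.
\end{abstract}

\section{Introduction and preliminary remarks}

In Refs.~\cite{G01,G05} Goncharov developed a model in which a meson is a bound state of the Dirac equation in a classical diagonal SU(3)-field. The field has a Coulomb electric part and a magnetic part with a linear potential, and it depends on six essential constants. In Ref.~\cite{G06} these were fitted to the masses and radii of pions and kaons, and the fits were converted into estimates of colour field strengths and gluon concentrations. Electromagnetic decays of the neutral mesons \cite{G07,G10} and leptonic decays of the charged ones \cite{G08} were included afterwards. We know of no later improvement of these estimates.

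Two difficulties remain. First, there are fewer equations than constants, so a fit does not show which of its features are forced by the data. Second, the energies used in the fits are roots of a squared quantization condition. The same radial equations describe a Dirac particle in a tensor potential, where some roots are known to be spurious. Garcia et al.\ \cite{Gar} found the sign condition for binding in the absence of the electric term, and Mendrot, de Castro and Alberto \cite{Men} settled the general case. Those works concern one radial system with given couplings. Here three systems are tied together by tracelessness of the field, and the couplings are the unknowns.

The present Letter solves this inverse problem. We find all its solutions and the exact range of the magnetic colour field over them. At the meson radius, for instance, the inputs of Ref.~\cite{G06} force $gH>0.224$ GeV$^2$ for $\pi^\pm$ and $gH>0.272$ GeV$^2$ for $K^\pm$, where $g$ is the gauge coupling. Up to rounding, these numbers cannot be raised. It also turns out that none of the seven sets tabulated in Refs.~\cite{G06,G08} for physical quark masses is a solution.

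The radial equations rest on an approximation for the angular spinors (Section 6 of Ref.~\cite{G01}, Appendix D of Ref.~\cite{G05}). We take these equations as the definition of the model, and all our statements refer to it. We put $\hbar=c=1$, so that $1$ GeV$^{-1}\approx0.197327$ fm.

\section{Main relations}

The diagonal entries of the gluonic potential are
$${\cal A}_j=\Bigl(-\frac{a_j}{r}+A_j\Bigr)dt+(b_jr+B_j)\,d\varphi,\qquad
\sum a_j=\sum A_j=\sum b_j=\sum B_j=0, \eqno(1)$$
where sums run over the colours $j=1,2,3$. The $j$th component of the wave function is
$e^{i(\omega_j+gA_j)t}r^{-1}(F_{j1}\Phi_j,\,F_{j2}\sigma_1\Phi_j)^T$, with $\Phi_j$ an eigenspinor of the Dirac operator on the unit sphere. As in Refs.~\cite{G06,G08}, its eigenvalue $\lambda=\pm1$ is common to all colours. With $\Lambda_j=\lambda-gB_j$ and the reduced quark mass $\mu_0$, the radial equations are (Eq.~(34) of Ref.~\cite{G01})
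$$\begin{aligned}
\Bigl(\partial_r+\frac{\Lambda_j}{r}-gb_j\Bigr)F_{j1}&=i\Bigl(\mu_0-\omega_j-\frac{ga_j}{r}\Bigr)F_{j2},\\
\Bigl(\partial_r-\frac{\Lambda_j}{r}+gb_j\Bigr)F_{j2}&=-i\Bigl(\mu_0+\omega_j+\frac{ga_j}{r}\Bigr)F_{j1}.
\end{aligned}\eqno(2)$$
Pions and kaons are assigned the nodeless states
$$F_{j1}=p_{j1}r^{\alpha_j}e^{-\beta_jr},\qquad F_{j2}=ip_{j2}r^{\alpha_j}e^{-\beta_jr},\qquad \alpha_j,\beta_j>0, \eqno(3)$$
each colour being normalized to $1/3$. The meson mass $M$ and root-mean-square radius $R$ are then \cite{G06}
$$M=\sum\omega_j,\qquad R^2=\sum\frac{2\alpha_j^2+3\alpha_j+1}{6\beta_j^2}. \eqno(4)$$

We need the exact condition for (3) to solve (2). Dropping the index $j$ and comparing powers of $r$, we get
$$(\alpha+\Lambda)p_1=ga\,p_2,\qquad (\alpha-\Lambda)p_2=-ga\,p_1,$$
$$(\beta+gb)p_1=(\mu_0-\omega)p_2,\qquad (\beta-gb)p_2=(\mu_0+\omega)p_1.$$
The coefficients are real, so $p_1,p_2$ may be taken real. For $\zeta=p_2+ip_1$ the four equations become $(\alpha+iga)\zeta^*=\Lambda\zeta$ and $(\omega+i\beta)\zeta^*=(\mu_0+igb)\zeta$. A nonzero solution therefore exists if and only if there is a phase $e^{i\chi}=\zeta/\zeta^*$ with
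$$\alpha+iga=\Lambda e^{i\chi},\qquad \omega+i\beta=(\mu_0+igb)e^{i\chi}. \eqno(5)$$
Equivalently,
$$\alpha=\sqrt{\Lambda^2-g^2a^2},\qquad \omega=\frac{\alpha\mu_0-g^2ab}{\Lambda},\qquad \beta=\frac{g(\alpha b+\mu_0a)}{\Lambda}. \eqno(6)$$
This agrees with the unsquared quantization condition of Ref.~\cite{Men}, and we claim no novelty for it. In Refs.~\cite{G06,G08} the mass term of $\omega$ contains $|\Lambda|$, and $\beta$ is defined as the positive root of $\mu_0^2+g^2b^2-\omega^2$. The requirement that the last expression in (6) be positive is thereby lost.

From here through Section 3, energies are measured in units of $1/R$. Put
$$L_j=\lambda\Lambda_j,\qquad z_j=ga_j,\qquad u_j=\lambda gb_j,\qquad m=\lambda\mu_0,$$
and absorb $\lambda$ into the phases. The problem takes the form
$$\alpha_j+iz_j=L_je^{i\chi_j},\qquad \omega_j+i\beta_j=(m+iu_j)e^{i\chi_j},\qquad \alpha_j,\beta_j>0, \eqno(7)$$
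$$\sum L_j=3,\qquad \sum z_j=\sum u_j=0,\qquad \sum\omega_j=M, \eqno(8)$$
$$\sum\rho_j^2=3,\qquad \rho_j=\frac{\sqrt{(\alpha_j+1/2)(\alpha_j+1)}}{\beta_j}. \eqno(9)$$
Solutions of (7)--(9) will be called admissible. We assume
$$\mu_0\le\frac1{50},\qquad 3\mu_0<M\le\frac32. \eqno(10)$$
All the inputs of Ref.~\cite{G06} satisfy (10), see Table 2. The field strengths depend only on
$$G=\frac12\sum u_j^2=u_1^2+u_1u_2+u_2^2,\qquad Z=\frac12\sum z_j^2. \eqno(11)$$

\section{Estimates for parameters of SU(3)-gluonic field}

\subsection{Restrictions on signs and the earlier fits}

By (9) we have $\beta_j^2>1/6$, and hence $\mu_0<\beta_j/20$. Since $\beta_j=u_j\cos\chi_j+m\sin\chi_j$,
$$u_j\cos\chi_j>0.95\,\beta_j. \eqno(12)$$
With $\cos\chi_j=\alpha_j/L_j$ this shows that $L_j$ and $u_j$ have the same sign. It also gives $\alpha_j/\beta_j>0.95L_j/u_j$ and $1/\beta_j>0.95/|u_j|$. As $(\alpha+1/2)(\alpha+1)>(\alpha+0.7)^2$, we obtain
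$$L_ju_j>0,\qquad \rho_j|u_j|>0.95\,(|L_j|+0.7). \eqno(13)$$
Note that (12) and (13) use (9) only through $\beta_j^2>1/6$.

Next, (7) gives $m=\omega_j\cos\chi_j+\beta_j\sin\chi_j$. Multiplying by $L_j$ and using $|L_j|\le\alpha_j+|z_j|$, we find
$$z_j\beta_j=L_jm-\alpha_j\omega_j\le\alpha_j(\mu_0-\omega_j)+|z_j|\mu_0.$$
Since $\beta_j>\mu_0$, a colour with $z_j\ge0$ has $\omega_j\le\mu_0$. Such a colour exists because $\sum z_j=0$, so
$$\min_j\omega_j\le\mu_0. \eqno(14)$$

Thus the choice $\omega_j=M/3$ made in Ref.~\cite{G06} cannot be realized for any values of the six constants. Table 1 tests the published sets directly against the condition $\Lambda_jb_j>0$ of (13). Every row contains a colour that violates it. For that colour (6) gives $\beta_j<0$, so the decaying function used in the fit does not solve (2). The entry $B_2=-0.784$ for $K^0$ in Ref.~\cite{G06} appears to be a misprint for $-0.0784$, but colours 1 and 2 fail with either value.

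\begin{table}[htbp]
\caption{Test of the published parameter sets.}
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Particle & $\Lambda_1,\Lambda_2,\Lambda_3$ & $b_1,b_2,b_3$ (GeV) & Failing $j$\\
\hline
$\pi^0$, $\bar uu$ \cite{G06} & $-3.13,\ 1.21,\ -1.09$ & $-0.275,\ 0.212,\ 0.064$ & 3\\
$\pi^0$, $\bar dd$ \cite{G06} & $-3.13,\ 1.21,\ -1.09$ & $0.274,\ -0.210,\ -0.063$ & 1, 2\\
$\pi^\pm$ \cite{G06} & $-1.21,\ 3.12,\ 1.09$ & $0.210,\ -0.273,\ 0.063$ & 1, 2\\
$K^\pm$ \cite{G06} & $-4.25,\ 4.46,\ -3.21$ & $0.525,\ -0.366,\ -0.158$ & 1, 2\\
$K^0$ \cite{G06} & $-1.20,\ 5.79,\ -1.59$ & $0.104,\ -0.263,\ 0.159$ & 1, 2, 3\\
$\pi^\pm$ \cite{G08} & $2.40,\ -0.40,\ 1.00$ & $0.179,\ -0.119,\ -0.060$ & 3\\
$K^\pm$ \cite{G08} & $5.77,\ -0.54,\ -2.23$ & $0.120,\ 0.131,\ -0.251$ & 2\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{General solution}

Choose four numbers $u_1,u_2,\omega_1,\omega_2$, and find $u_3,\omega_3$ from (8). Require $\beta_j^2=m^2+u_j^2-\omega_j^2>1/6$. The phases are then fixed:
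$$e^{i\chi_j}=\frac{\omega_j+i\beta_j}{m+iu_j},\qquad v_j\equiv\sin\chi_j=\frac{m\beta_j-u_j\omega_j}{m^2+u_j^2}. \eqno(15)$$
The remaining conditions in (8) are linear in $L_j$, namely $\sum L_j=3$ and $\sum v_jL_j=0$. If the three $v_j$ coincide, these conditions force $v_j=0$ and $|\omega_j|=\mu_0$, contrary to $M>3\mu_0$. Otherwise their solutions form the line
$$L_j=1-\frac{3\bar v\,(v_j-\bar v)}{\sum_i(v_i-\bar v)^2}+\tau\,(v_{j+1}-v_{j+2}),\qquad \bar v=\frac13\sum v_i, \eqno(16)$$
with indices taken modulo 3. Condition (9) becomes
$$\sum\frac{(L_j\cos\chi_j+1/2)(L_j\cos\chi_j+1)}{\beta_j^2}=3. \eqno(17)$$
This is a quadratic equation for $\tau$. Its leading coefficient is positive, because $\cos\chi_j\ne0$ by (12).

Consequently, {\em the admissible sets are exactly those obtained from (15) and (16) with a real root of (17) for which all $L_j\cos\chi_j$ are positive}. Each choice of the four numbers gives at most two sets. The field constants are $ga_j=L_jv_j$, $gb_j=\lambda u_j$ and $gB_j=\lambda(1-L_j)$.

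\subsection{Lower bound for the magnetic parameters}

Define
$$G_0=\frac94+\frac y2+\frac12\sqrt{\Bigl(y-\frac52\Bigr)^2+14},\qquad y=\frac34\bigl[(M-m)^2-4m^2\bigr]. \eqno(18)$$
Our main result is that {\em under conditions (10) the values of $G$ on the admissible sets fill precisely the interval $G_0<G<\infty$}. We prove the inequality here and its attainability in the next subsection.

The number $G_0$ increases with $y$, and (10) gives $0<y<1.732$. From (18) one then finds
$$\frac{7}{2G_0}+\frac1{G_0-y}=1,\qquad 4.5<G_0<5.03,\qquad G_0-y>3.28. \eqno(19)$$
Suppose that an admissible set has $G\le G_0$. The $u_j$ are nonzero and add up to zero, so either two of them or just one is positive.

First let $u_1,u_2>0>u_3$. By (13), $L_1+L_2=3+|L_3|$. The Cauchy--Schwarz inequality and (13) yield
$$(\rho_1^2+\rho_2^2)(u_1^2+u_2^2)>0.95^2\,(4.4+|L_3|)^2. \eqno(20)$$
Hence $G>u_1^2+u_2^2>5.8$, which contradicts (19).

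Now let $u_1>0>u_2,u_3$, and put $v=|v_1|<1$. Since
$$L_1v=|z_2+z_3|<|L_2|+|L_3|=L_1-3,$$
we have $L_1>3/(1-v)$ and
$$\alpha_1=L_1\sqrt{1-v^2}>3\sqrt{\frac{1+v}{1-v}}\ge3(1+v).$$
Therefore $(\alpha_1+1/2)(\alpha_1+1)>14(1+3v/4)^2$. The identity
$$\frac43G=u_1^2+\frac13(u_2-u_3)^2 \eqno(21)$$
gives $u_1\le U\equiv2\sqrt{G_0/3}$, where $2<U<2.59$. Thus $\beta_1\le U+\mu_0v\le U(1+0.01v)$. Since $1+0.75v\ge(1+0.7v)(1+0.01v)$, we arrive at
$$\rho_1^2>\frac{21}{2G_0}(1+1.4v)\ge\frac{21}{2G_0}+2.9v. \eqno(22)$$

For the other two colours we use the mass condition. We have
$$\omega_1=m\sqrt{1-v^2}-u_1v_1\le m+\mu_0v^2+Uv\le m+2.61v,$$
so $\omega_2+\omega_3\ge M-m-2.61v$. As $0<M-m\le1.52$,
$$(\omega_2+\omega_3)^2\ge2(M-m)(\omega_2+\omega_3)-(M-m)^2\ge(M-m)^2-8v. \eqno(23)$$
Let $N_j=|m+iu_j|=|\omega_j+i\beta_j|$. By (12), $|u_j|>19\mu_0$, and so
$$|N_2-N_3|=|u_2-u_3|\,\frac{|u_2|+|u_3|}{N_2+N_3}\ge0.9\,|u_2-u_3|.$$
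The triangle inequality and (21) now give
$$\begin{aligned}
(\omega_2+\omega_3)^2+(\beta_2+\beta_3)^2&\le(N_2+N_3)^2\\
&=4m^2+u_1^2+(u_2-u_3)^2-(N_2-N_3)^2\le4m^2+\tfrac43G_0.
\end{aligned}$$
Combined with (23), this means $(\beta_2+\beta_3)^2\le\frac43(G_0-y+6v)$. It follows that
$$\rho_2^2+\rho_3^2>\frac1{2\beta_2^2}+\frac1{2\beta_3^2}\ge\frac4{(\beta_2+\beta_3)^2}\ge\frac3{G_0-y+6v}\ge\frac3{G_0-y}-1.7v. \eqno(24)$$
The last step uses convexity and $18/3.28^2<1.7$. Adding (22) and (24) and applying (19), we get $\sum\rho_j^2>3+1.2v$, contrary to (9). Hence $G>G_0$.

\subsection{Attainability and the electric parameters}

Fix any $G>G_0$ and put $s=\sqrt{G/3}$. For $x\ge0$ consider
$$u_1=2s,\quad u_2=u_3=-s,\qquad \omega_1=m-x,\quad \omega_2=\omega_3=\frac{M-m+x}2. \eqno(25)$$
At $x=0$ we have $\beta_1=2s$, $\chi_1=0$ and $\beta_2^2=(G-y)/3>1$.

As long as all $\beta_j^2>1/6$, the phases (15) are continuous in $x$, and $\cos\chi_1>0>\cos\chi_2$ by (12). The point $\omega_1+i\beta_1$ moves anticlockwise on a semicircle as $x$ grows, so $v_1>0$ for $x>0$. Also $\omega_2>\mu_0$, whence $\beta_2<s$ and, by (15), $v_2>0$. Put $q=v_1/v_2$. For $0<q<1$ the numbers
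$$L_1=\frac3{1-q},\qquad L_2=L_3=-\frac{qL_1}2$$
satisfy (7) and (8), including $\alpha_j>0$.

It remains to satisfy (9). Let $[0,x_*)$ be the largest interval on which $q<1$ and all $\beta_j^2>1/6$. It is bounded, and $S(x)=\sum\rho_j^2$ is continuous on it. At $x=0$ the exponents $\alpha_j$ are $3,0,0$, so
$$S(0)=\frac{21}{2G}+\frac3{G-y}<3.$$
There are two possibilities as $x\to x_*$. If $q\to1$, then $L_1\to\infty$, and $S\to\infty$ by (13). If some $\beta_j^2\to1/6$, then $\liminf\rho_j^2\ge3$, while each other colour contributes at least $1/(8s^2+2m^2)$. In both cases $S>3$ near $x_*$. Therefore $S(x)=3$ for some $x\in(0,x_*)$, which proves the main result.

The same solutions show that {\em $Z$ takes arbitrarily small and arbitrarily large values, and can tend to zero simultaneously with $G-G_0$}. For these solutions $Z=3z_1^2/4$. The first inequality in (22) holds with $G$ in place of $G_0$, and $\beta_2^2\le(G-y)/3$. Hence
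$$1>\frac7{2G}(1+1.4v_1)+\frac1{G-y}.$$
As $G\to G_0$, this forces $v_1\to0$. Since $L_1$ stays bounded by (13), $z_1=L_1v_1\to0$.

For $G\to\infty$ we write the mass condition as
$$M=\frac{6sv_2}{L_1}+m(\cos\chi_1+2\cos\chi_2). \eqno(26)$$
It places $6sv_2/L_1$ between the positive numbers $M\mp2\mu_0$. If $L_1/s$ tended to zero along a sequence, we would have $v_j\to0$, $\beta_j/|u_j|\to1$ and $\rho_j\le(L_1+1)/\beta_j\to0$, contrary to (9). So $L_1/s$ and $v_2$ stay away from zero, and $z_1=(L_1-3)v_2\to\infty$.

\subsection{The self-adjoint case}

Solutions of (2) behave as $r^{\pm\alpha_j}$ at the origin. By Weyl's limit-point criterion \cite{Wei}, the radial Hamiltonian is essentially self-adjoint, with no boundary condition needed, exactly when $r^{-\alpha_j}$ is not square integrable there. This means $\alpha_j\ge1/2$. {\em If all $\alpha_j\ge1/2$, the bound strengthens to}
$$G\ge G_1=\frac{19}4+\sqrt{15}+\frac{(M-\mu_0)^2}4-\frac32\mu_0^2. \eqno(27)$$

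Let $u_1>0>u_2,u_3$. In the Minkowski plane, $(L_1,z_1)$ is the sum of the future-directed timelike vectors $(3,0)$, $(|L_2|,-z_2)$ and $(|L_3|,-z_3)$. The reverse triangle inequality gives $\alpha_1\ge3+\alpha_2+\alpha_3\ge4$. By Cauchy--Schwarz,
$$3\sum\beta_j^2\ge\Bigl(\sum\rho_j\beta_j\Bigr)^2\ge\Bigl(\sqrt{45/2}+2\sqrt{3/2}\Bigr)^2=\frac32\bigl(19+4\sqrt{15}\bigr).$$
By (14), two of the energies add up to at least $M-\mu_0$, so $\sum\omega_j^2\ge(M-\mu_0)^2/2$. Inserting both estimates into $2G=\sum(\omega_j^2+\beta_j^2)-3\mu_0^2$ gives (27).

Let $u_1,u_2>0>u_3$. Since $G_1<9.2$, it suffices to exclude $G<9.2$. In that case $\beta_3^2\le4G/3+m^2<12.5$, so $\rho_3^2>0.12$ and $\rho_1^2+\rho_2^2<2.88$. As $|L_3|\ge1/2$, (20) yields $u_1^2+u_2^2>7.5$. Also $u_j^2\ge\beta_j^2-m^2>1/2$ for $j=1,2$. Hence $u_1^2u_2^2>3.5$ and $G>7.5+\sqrt{3.5}>9.2$, a contradiction.

\subsection{Numerical results}

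Explicit sets close to the bound (27) are obtained by taking $\alpha_2=\alpha_3=1/2$. With $\xi=z_1$ and $C=\sqrt{1+\xi^2}$, put
$$ga_1=\xi,\quad gb_1=2\lambda s,\quad gB_1=-\lambda(2+C),\qquad
(a_j,b_j,B_j)=-\tfrac12(a_1,b_1,B_1),\quad j=2,3. \eqno(28)$$
Then $\alpha_1=\sqrt{10+6C}$ and $G=3s^2$. By (6), the mass and radius conditions reduce to
$$\begin{aligned}
M&=\frac{6s\xi}{C(3+C)}+m\Bigl(\frac{\alpha_1}{3+C}-\frac2C\Bigr),\\
3&=\frac{(\alpha_1+1/2)(\alpha_1+1)(3+C)^2}{(2s\alpha_1+m\xi)^2}+\frac{3C^2}{(s+m\xi)^2}.
\end{aligned}\eqno(29)$$
Table 2 lists solutions for the couplings, reduced masses, signs $\lambda$, meson masses and fitted radii of Ref.~\cite{G06}. The entries are rounded and can be checked by substitution in (29). The proofs above do not depend on them.

\begin{table}[htbp]
\caption{Admissible parameters. The other colours follow from (28). Here $M$ and $m$ are in units of $1/R$, and $\lambda$ is the sign of $m$.}
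\begin{center}\scriptsize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|c|c|c|r|c|c|c|r|r|}
\hline
Particle & $g$ & $R$ (fm) & $M$ & $m$ & $\xi$ & $s$ & $a_1$ & $b_1$ (GeV) & $B_1$\\
\hline
$\pi^0$, $\bar uu$ & 6.2816 & 0.602594 & 0.41219 & $-0.00496$ & 0.1617 & 1.7068 & 0.02574 & $-0.17795$ & $0.47965$\\
$\pi^0$, $\bar dd$ & 6.2816 & 0.606236 & 0.41468 & $-0.00922$ & 0.1610 & 1.7070 & 0.02563 & $-0.17690$ & $0.47964$\\
$\pi^\pm$ & 6.2745 & 0.607418 & 0.42963 & $0.00649$ & 0.1734 & 1.7076 & 0.02763 & $0.17682$ & $-0.48050$\\
$K^\pm$ & 6.1256 & 0.564046 & 1.41114 & $-0.00903$ & 0.6228 & 1.8502 & 0.10168 & $-0.21134$ & $0.51882$\\
$K^0$ & 6.11497 & 0.560964 & 1.41479 & $0.01621$ & 0.6381 & 1.8497 & 0.10435 & $0.21281$ & $-0.52106$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Estimates of colour field strengths and gluon concentrations}

We now restore $R$, keeping $G$ and $Z$ dimensionless. The strengths and the gluon concentration defined in Ref.~\cite{G06} are
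$$E=\frac{\sqrt Z}{gr^2},\qquad H=\frac{\sqrt G}{gRr\sin\vartheta},\qquad n=\frac{E^2+H^2}{2\Gamma},$$
where $\Gamma$ is the total width of the meson. By Section 3, at every point off the polar axis
$$H>H_0=\frac{\sqrt{G_0}}{gRr\sin\vartheta},\qquad n>\frac{H_0^2}{2\Gamma}. \eqno(30)$$
Both bounds are best possible, the second because $Z$ can tend to zero together with $G-G_0$. In the self-adjoint case $H\ge H_1$, where $H_1$ is obtained by replacing $G_0$ with $G_1$. Table 3 gives the values.

\begin{table}[htbp]
\caption{Bounds and field strengths at $r=R$, $\sin\vartheta=1$. Strengths are in units of $10^{-2}$ GeV$^2$.}
\begin{center}\small
\begin{tabular}{|l|cc|cc|ccc|c|}
\hline
 & \multicolumn{2}{c|}{Infimum} & \multicolumn{2}{c|}{Bound (27)} & \multicolumn{3}{c|}{Sets of Table 2} & Ref.~\cite{G06}\\
Particle & $G_0$ & $H_0$ & $G_1$ & $H_1$ & $G$ & $H$ & $E$ & $H$\\
\hline
$\pi^0$, $\bar uu$ & 4.530 & 3.63 & 8.664 & 5.02 & 8.739 & 5.05 & 0.239 & 8.18\\
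$\pi^0$, $\bar dd$ & 4.531 & 3.59 & 8.664 & 4.96 & 8.741 & 4.99 & 0.235 & 8.08\\
$\pi^\pm$ & 4.531 & 3.58 & 8.668 & 4.95 & 8.747 & 4.97 & 0.253 & 8.05\\
$K^\pm$ & 4.941 & 4.44 & 9.114 & 6.03 & 10.270 & 6.40 & 1.08 & 16.30\\
$K^0$ & 4.924 & 4.49 & 9.112 & 6.11 & 10.264 & 6.48 & 1.12 & 8.07\\
\hline
\end{tabular}
\end{center}
\end{table}

The least magnetic field in the self-adjoint case lies between $H_1$ and the value for the set of Table 2. It is thus located to within $0.5\%$ for pions and $6.2\%$ for kaons, although we have not determined it exactly.

The bound on $gH$ is independent of the poorly known coupling $g$, and other inputs are easily inserted in (18). For example, identifying $R$ with the more recent pion charge radius $0.659$ fm \cite{PDG} gives $gH>0.190$ GeV$^2$ at $r=R$.

\section{Discussion and concluding remarks}

\subsection{Discussion}

A strong magnetic colour field in light mesons, which Ref.~\cite{G06} inferred from particular fits, is thus a necessary consequence of the model. Mass and radius impose no upper limit on it, however, and they do not fix even the order of magnitude of the electric field. In particular, the factor of two between charged and neutral kaons in the last column of Table 3 is not required by the data: the optimal bounds differ by about $1\%$.

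Ref.~\cite{G08} uses a different mass prescription. All colours there have the time factor $e^{-i\omega t}$, with $A_j=0$ and with $\omega$ equal to the meson mass minus the two quark masses. Relations (6) are invariant under a simultaneous change of sign of $\omega,\Lambda,a,b$, so (14) applies to that convention too. For pions and kaons the prescription therefore has no nodeless solution at all.

It can be repaired by retaining the constants $A_j$, since $gA_j=M/3-\omega_j$ makes the three frequencies equal. The problem is then ours, with $M=3\omega$ and $\lambda$ reversed. For the pion inputs of Ref.~\cite{G08} one has $MR\approx1.35$, and the exact infimum of $G$ is $G_0\approx4.89$. For the kaon $MR\approx3.27$, which is outside (10). Our proofs of the lower bounds used the mass condition only as $\sum\omega_j\ge M$, so they apply with $MR$ replaced by $3/2$. This gives $G>5.01$, which we do not claim to be optimal. Additional equations for decay widths can only shrink the admissible family, so they preserve all the lower bounds.

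\subsection{Connection with the string-like picture}

In Ref.~\cite{G06} the string tension $k$ is related to a cut-off angle $\vartheta_0$. In our notation the relation is
$$\cos\vartheta_0=\tanh\frac{kg^2R^2}{2\pi G}.$$
For $k=0.18$ GeV$^2$, the interval $G>G_0$ corresponds to $10.8^\circ<\vartheta_0<90^\circ$ for $\pi^\pm$ and to $19.2^\circ<\vartheta_0<90^\circ$ for $K^\pm$. The growth of $\vartheta_0$ with quark mass suggested there is compatible with these ranges, but it does not follow from the masses and radii of these mesons.

\subsection{Concluding remarks}

For the nodeless states used in the model, (15)--(18) describe all fields compatible with the mass and radius of a pion or kaon and give the exact range of their magnetic strength. An upper estimate requires further observables, which can now be studied on an explicit four-parameter family. States with radial nodes, and the error of the angular approximation behind (2), have not been treated here.

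\end{document}
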